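\documentclass{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Global stability of smooth fronts for the porous medium equation:\\
optimal rates, uniformly in the incompressible limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\begin{abstract}
We consider the smooth traveling waves of a one-dimensional porous medium equation for tissue growth, with pressure $p=n^\gamma$. Dalibard, Lopez-Ruiz and Perrin proved that these waves are stable in a weighted $L^2$ space, for perturbations and with a decay rate that are both exponentially small in $\gamma$. We show that the waves are globally stable and that the optimal rate is $c/c^*_\gamma-1$, where $c$ is the speed of the wave and $c^*_\gamma$ the minimal speed. The density converges in a weighted $L^1$ norm and the pressure converges uniformly, with constants that stay bounded in the incompressible limit $\gamma\to+\infty$. We also give a necessary and sufficient condition on the initial datum for convergence to a given wave. Finally, we prove the decay of the weighted $L^2$ energy at the optimal rate without any smallness assumption, and we show that the threshold size of perturbations for this energy to be monotone is $(1-1/c)^{3\gamma/2}$, up to subexponential factors.
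\end{abstract}

\bigskip
\noindent{\bf Keywords:} Porous medium equation, traveling waves, incompressible limit, global stability, spectral gap.

\medskip
\noindent{\bf MSC:} 35C07, 35K57, 35K65, 35B35, 35B40.
\end{small}

\section{Introduction}

The subject of this paper is the long-time behavior of solutions to
\begin{equation}\label{eq:pme}
\p_t n-\p_x(n\,\p_x p)=n(1-p),\qquad p=n^\gamma,\qquad \gamma>1,
\end{equation}
on the real line, with an initial datum $n^0$ that is always assumed \emph{bounded and nonnegative}. Here $n$ is a density of cells, which move down the gradient of the pressure $p$ and stop dividing when $p$ reaches $1$. As $\gamma\to+\infty$, solutions converge to those of a free boundary problem of Hele-Shaw type, as shown by Perthame, Quir\'os and V\'azquez \cite{PQV}. This is known as the \emph{incompressible limit}.

Equation \eqref{eq:pme} has a traveling wave $N(x-ct)$ connecting $1$ to $0$ for each speed $c\geq c^*_\gamma=\sqrt{\gamma/(\gamma+1)}$, see Gilding and Kersner \cite{GK}. The slowest wave is \emph{sharp}: it vanishes on a half-line. The others are positive and \emph{smooth}, but they develop a jump of height $1/c$ as $\gamma\to+\infty$ \cite{DLP}.

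\bigskip
Convergence to sharp waves is well understood. We refer to Bir\'o \cite{Biro}, Kamin and Rosenau \cite{KR}, D\'iaz and Kamin \cite{DK}, Du, Quir\'os and Zhou \cite{DQZ} and G\'arriz \cite{Garriz}. In particular, \cite{KR} relies on a conservation law and an $L^1$ contraction principle with an exponential weight.

Less is known about smooth waves. Leyva and Plaza \cite{LP} proved spectral stability for a class of degenerate Fisher-KPP equations. For degenerate equations with a time delay, Huang, Jin, Mei and Yin \cite{HJMY} and Liu, Mei and Yang \cite{LMY} obtained exponential stability of non-critical waves in weighted $L^1$ spaces. The work closest to ours is that of Dalibard, Lopez-Ruiz and Perrin \cite[Theorem 1.4]{DLP}. For $c>1$ and $\gamma$ large, they consider data lying between the shifts $N(\cdot\pm h)$ and prove that a weighted $L^2$ energy satisfies $E(t)\le e^{-c_\gamma t}E(0)$. Both $h$ and $c_\gamma$ are exponentially small in $\gamma$, so nothing remains of the estimate in the incompressible limit. They ask whether algebraically small perturbations could be allowed, or whether the steep part of the profile destabilizes the flow.

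\bigskip
We answer this question. The wave is stable under perturbations of any size, at a rate which we compute exactly and which tends to $c-1$. On the other hand, the exponential restriction on $h$ cannot be removed from the energy inequality of \cite{DLP}, and we find its exact exponential order.

\subsection*{Statement of main results}

Throughout the paper,
\[
m=\gamma+1,\qquad \kappa=c_\gamma^*=\sqrt{\frac\gamma m},\qquad c>\kappa,\qquad \mu=\frac c\kappa-1,\qquad \xi=x-ct.
\]
We denote by $N$ the profile of speed $c$ and set $P=N^\gamma$. As in \cite{DLP}, the shift is fixed by $P(0)=1/\gamma$. We measure the distance to the wave by
\[
M(t)=\int_\R|n(t,\xi+ct)-N(\xi)|\,e^{\xi/\kappa}d\xi,\qquad
S(t)=\big\|\big(n^m(t,\xi+ct)-N^m(\xi)\big)e^{\xi/\kappa}\big\|_{L^\infty_\xi(\R)}.
\]

\begin{thm}\label{thm:global}
Assume that $M(0)<\infty$.
\begin{enumerate}
\item For all $\gamma>1$, $c>\kappa$ and $t\ge0$,
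\begin{equation}\label{eq:main}
M(t)\le e^{-\mu t}M(0),\qquad S(t)\le e^{-\mu t}\big(S(0)+2(c+1)M(0)\big).
\end{equation}
The first inequality is an equality if $n^0-N$ has a constant sign.
\item Let $c>1$. There exist $\gamma_0$ and $C$, depending only on $c$, such that for $\gamma\ge\gamma_0$,
\begin{equation}\label{eq:S-unif}
S(t)\le C(1+M(0))\,e^{-\mu t}\qquad\forall t\ge1.
\end{equation}
If in addition $n^0\ge N(\cdot+h)$ for some $h>0$, then
\begin{equation}\label{eq:p-unif}
\|p(t,\cdot)-P(\cdot-ct)\|_{L^\infty(\R)}\le C_h(1+M(0))\,e^{-\mu t}\qquad\forall t\ge1,
\end{equation}
where $C_h$ depends only on $c$ and $h$.
\end{enumerate}
\end{thm}

\begin{rmk}
The bound on $M$ is the contraction principle of \cite{KR}, and it is of the same type as the estimates of \cite{HJMY,LMY}. Although $Ne^{\xi/\kappa}$ is not integrable, the principle still applies to $n-N$ and gives the exact rate. The new part of Theorem \ref{thm:global} consists of the pointwise estimates.

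We have $\mu>c-1$, and $P$ converges uniformly to the Hele-Shaw pressure $(1-e^\xi)_+$ as $\gamma\to+\infty$ \cite[Proposition 2.4]{DLP}. For data satisfying the assumptions uniformly in $\gamma$, \eqref{eq:p-unif} therefore shows that the limits $t\to+\infty$ and $\gamma\to+\infty$ commute for the pressure.
\end{rmk}

Our second result describes all the data that are attracted by the wave.

\begin{thm}\label{thm:basin}
Let $\gamma>1$ and $c>\kappa$. The following properties are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $n(t,\cdot+ct)\to N$ in $L^1_{\rm loc}(\R)$ as $t\to+\infty$.
\item $n(t,\cdot+ct)\to N$ uniformly on $[-R,+\infty)$ for every $R>0$.
\item $\int_x^{+\infty}n^0\sim\int_x^{+\infty}N$ as $x\to+\infty$.
\end{enumerate}
The convergence is uniform on $\R$ if and only if (iii) holds and
\begin{equation}\label{eq:left}
\liminf_{x\to-\infty}\int_{x-R}^{x}n^0>0\qquad\text{for some }R>0.
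\end{equation}
\end{thm}

For linear diffusion, criteria of this kind are due to Bramson \cite{Bramson}. The convergence of porous medium flows with non-integrable data to self-similar solutions is a related problem, see \cite{AR,MPQ}.

\bigskip
We now turn to the framework of \cite{DLP}. Let
\[
\Omega(\xi)=\exp\Big(\int_0^\xi\frac{c}{\gamma P}\Big),\qquad W=P\,\Omega .
\]
Up to a constant factor, $W$ is the weight used there. With $z(t,\xi)=n(t,\xi+ct)-N(\xi)$, the energy and its dissipation are
\[
E(t)=\int_\R z^2W\,d\xi,\qquad D(t)=\gamma\int_\R\Big(\p_\xi\frac z{N'}\Big)^2P\,(N')^2\,W\,d\xi,
\]
and the assumptions of \cite{DLP} are
\begin{enumerate}[label=(H\arabic*)]
\item $N(\cdot+h)\le n^0\le N(\cdot-h)$ for some $h>0$;
\item $E(0)<\infty$.
\end{enumerate}

\begin{thm}\label{thm:energy}
Let $\gamma>1$ and $c>\kappa$, and assume (H1) and (H2), with $h$ arbitrary. Then
\[
E(t)\le Ce^{-2\mu t}E(0)\quad\forall t\ge0,\qquad \int_0^\infty D(t)\,dt\le CE(0),
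\]
where $C$ depends only on $\gamma$, $c$, $h$ and an upper bound for $E(0)$. If $c<2\sqrt{\gamma m}$ and $\int(n^0-N)e^{x/\kappa}dx\neq0$, then $\inf_{t\geq0} e^{2\mu t}E(t)>0$, so the rate is optimal.
\end{thm}

\begin{thm}\label{thm:threshold}
Let $c>1$ and $\eta_*=(1-1/c)^{3/2}$.
\begin{enumerate}
\item Let $0<\eta<\eta_*$ and $0<\eps<1$. For $\gamma$ large enough, every datum satisfying (H1) with $h\le\eta^\gamma$ and (H2) gives
\[
E(t)\le e^{-(2-\eps)\mu t}E(0)\quad\forall t\ge0,\qquad (2-\eps)\int_0^\infty D(t)\,dt\le E(0).
\]
\item Let $\eta>\eta_*$. For $\gamma$ large enough, there is a datum satisfying (H1) with $h=\eta^\gamma$ and (H2) such that $E(t)>E(0)$ for all small $t>0$.
\item There exists $\sigma\in(0,1)$ such that, for $\gamma$ large enough and every $h\in[\sigma^{\gamma/2},1]$, some datum satisfying (H1) and (H2) gives
\[
\sup_{0\le t\le1}E(t)\ge\exp\big(\sigma^{-\gamma/3}\big)E(0)>0 .
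\]
\end{enumerate}
\end{thm}

The first point contains \cite[Theorem 1.4]{DLP}, with an asymptotically optimal rate. By the third point, algebraically small perturbations can be amplified in the energy norm by a doubly exponential factor. In view of Theorem \ref{thm:global}, this is an effect of the weight $W$ and not an instability of the wave. We do not decide the borderline case $\eta=\eta_*$. Our proofs use the precise form of the pressure law and of the reaction term.

\bigskip
The main idea is as follows. Equation \eqref{eq:pme} can be written as
\begin{equation}\label{eq:A}
\p_tn=n-\cA n^m,\qquad \cA=1-\kappa^2\p_x^2,
\end{equation}
so the potential $q=\cA^{-1}n$ solves $\p_tq=q-n^m$. Potentials are a classical tool for the porous medium equation, see Pierre \cite{Pierre}. Here, both differences of potentials and the derivative of $q$ in the frame of the wave solve equations of the form $\p_tV=V-a\cA V$ with $a\geq0$. The function $e^{t-x/\kappa}=e^{-\mu t-\xi/\kappa}$ solves such an equation whatever the coefficient $a$. It is thus a barrier that is unaffected by the stiffness of the pressure law. In the energy estimates, the same exponential yields the ground state of the linearized operator.

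\bigskip
Section \ref{sec:prelim} collects properties of the profile and of general solutions. Theorems \ref{thm:global} and \ref{thm:basin} are proved in Section \ref{sec:global}, and Theorems \ref{thm:energy} and \ref{thm:threshold} in Section \ref{sec:energy}. The proofs of two technical lemmas are deferred to Section \ref{sec:technical}.

\section{Traveling waves and general solutions of the porous medium equation}\label{sec:prelim}

\subsection{Qualitative properties of the profile}

The profile solves
\begin{equation}\label{eq:N}
(NP')'+cN'+N(1-P)=0,\qquad N(-\infty)=1,\quad N(+\infty)=0 .
\end{equation}
We use the following result of \cite{GK}, recalled in \cite[Theorem 2.3]{DLP}. For $c>\kappa$, the solution of \eqref{eq:N} is unique up to a shift, smooth, positive and strictly decreasing. Moreover, $(\ln N)'\to-1/c$ at $+\infty$, and $(\ln(1-N))'$ has a positive finite limit at $-\infty$.

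By \eqref{eq:N}, a zero of $N'$ would be a strict local maximum, so $N'<0$. We set
\[
\ell=-\frac{N'}N=\frac{|P'|}{\gamma P},\qquad L=\sup_\R\ell\in[1/c,+\infty),\qquad
\bar N(\xi)=\frac1\kappa\int_{-\infty}^\xi e^{(y-\xi)/\kappa}N(y)\,dy .
\]
Since $N$ is decreasing, $N<\bar N<1$ and
\begin{equation}\label{eq:Nbar}
\bar N(\xi)\ge e^{-(\xi-\xi')/\kappa}N(\xi')\qquad\text{for }\xi'\le\xi .
\end{equation}

\begin{lem}\label{lem:profile}
We have
\begin{equation}\label{eq:first}
|P'|=c-\kappa P-(c-\kappa)\frac{\bar N}N\le\kappa(1-P).
\end{equation}
Furthermore, $N>(1-\kappa/c)\bar N$ on $\R$, $N(\xi)\ge(1-\kappa/c)N(0)e^{-\xi/c}$ for $\xi\ge0$, and $e^{\xi/c}N(\xi)$ has a limit $B_0\in(0,+\infty)$ at $+\infty$.
\end{lem}

\begin{proof}
Since $\kappa^2(N^m)'=NP'$, the function $J=NP'-\kappa NP+cN$ solves $J'+J/\kappa=\mu N$. It is bounded at $-\infty$, so $J=(c-\kappa)\bar N$, which is \eqref{eq:first}. It follows that
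\[
\frac N{\bar N}-\Big(1-\frac\kappa c\Big)=\frac{N}{c\bar N}\big(|P'|+\kappa P\big)>0 ,
\]
and the right-hand side decays exponentially at $+\infty$. As $\kappa\bar N'=N-\bar N$, the left-hand side equals $\kappa\,(\ln(e^{\xi/c}\bar N))'$. Hence $e^{\xi/c}\bar N$ increases to a finite limit and $N/\bar N\to1-\kappa/c$. The remaining claims follow.
\end{proof}

\subsection{Quantitative bounds for the profiles}

For $\sigma\in(0,1)$, define $\xi_\sigma$ by $N(\xi_\sigma)=\sigma$. The next lemma overlaps with the description of the profile in \cite[Section 2]{DLP}. We derive the statements we need from \eqref{eq:first}.

\begin{lem}\label{lem:large}
Fix $c>1$ and $1-1/c<\sigma_0\le\sigma<1$. For $\gamma$ large enough, the following properties hold.
\begin{enumerate}[label=(\alph*)]
\item $P\ge1/2$ on $(-\infty,-1]$, and $N(\xi)\le e^{-\xi/(2c)}$ for $\xi\ge0$.
\item There is $c_0>0$, depending only on $c$ and $\sigma_0$, such that $|P'|\ge c_0$ on $[-3,\xi_\sigma]$ and
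\[
0<\xi_\sigma\le\frac1{c_0\gamma},\qquad \int_{-3}^{\xi_\sigma}\frac{d\xi}{\gamma P}\le\frac{\ln(1/\sigma)}{c_0}.
\]
\end{enumerate}
Moreover, as $\gamma\to+\infty$,
\begin{enumerate}[label=(\alph*),start=3]
\item $\sigma^{-\gamma}P(\xi_\sigma+\sigma^\gamma y)\to1-vy$ uniformly for $y\in[-1,0]$, where $v=c-(c-1)/\sigma>0$;
\item $\limsup L^{1/\gamma}\le(1-1/c)^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use two consequences of \eqref{eq:N}:
\begin{equation}\label{eq:riccati}
\gamma P\ell'=\gamma mP\ell^2-c\ell+1-P,\qquad |P'|'=1-P-\frac{|P'|(c-|P'|)}{\gamma P}.
\end{equation}

\step{Proof of (a).}
On $\R_-$, both $N$ and $\bar N$ tend to $1$ uniformly, so \eqref{eq:first} gives $P'=P-1+o(1)$. Since $P(0)\to0$, we get $P\to1-e^\xi$ and $|P'|\to e^\xi$ uniformly on $[-3,0]$. In particular $P(-1)\geq1/2$ and $\ell(0)=|P'(0)|>1/(2c)$ for $\gamma$ large. By \eqref{eq:riccati}, $\ell'>0$ at any point $\xi\geq0$ where $\ell=1/(2c)$. Hence $\ell\ge1/(2c)$ on $\R_+$.

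\step{Proof of (b) and (c).}
On $[0,\xi_\sigma]$, \eqref{eq:first} gives $|P'|\ge c-1/\gamma-(c-\kappa)/\sigma_0$, and this bound has a positive limit. We thus obtain $c_0$ and the estimate on $\xi_\sigma$. The integral is bounded using $1/(\gamma P)\le\ell/c_0$.

On $[\xi_\sigma-\sigma^\gamma,\xi_\sigma]$ we have $\sigma^\gamma\le P\le2\sigma^\gamma$, because $|P'|\le1$. Thus $N\to\sigma$ on this interval, and $\bar N\to1$ by \eqref{eq:Nbar} with $\xi'=0$. So $|P'|\to v$ by \eqref{eq:first}.

\step{Proof of (d).}
We may assume $L>\gamma^2$. Since $\ell(-\infty)=0$ and $\ell(+\infty)=1/c$, the supremum is reached at some point $\xi_*$. At this point $P\le1/(\gamma L)<\gamma^{-3}$, and the first equation in \eqref{eq:riccati} gives $m|P'|=c-(1-P)/L\ge c/2$.

By the second equation, $|P'|'<0$ wherever $P\le\gamma^{-3}$ and $|P'|\ge c/(2m)$. Hence $|P'|\ge c/(2m)$ on $[\xi',\xi_*]$, where $P(\xi')=\gamma^{-3}$, and $\xi_*-\xi'\le2m/(c\gamma^3)$. By \eqref{eq:Nbar}, $\bar N(\xi_*)\to1$, so $N(\xi_*)\ge1-1/c-o(1)$ by Lemma \ref{lem:profile}. We conclude from $L\le N(\xi_*)^{-\gamma}$.
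\end{proof}

\subsection{Time monotonicity of general solutions}

We use the standard theory of bounded weak solutions \cite{Sacks,PV,Vazquez}.
\begin{itemize}
\item Equation \eqref{eq:pme} has a unique bounded nonnegative solution, and the comparison principle holds.
\item The solution belongs to $\mathcal C([0,\infty);L^1_{\rm loc})$. For $t>0$ it is continuous, and smooth where it is positive.
\item If a bounded sequence of data converges a.e., then the solutions converge locally uniformly for $t>0$.
\item If $n^0$ is smooth with bounded derivatives and $\inf n^0>0$, then $n$ is smooth with bounded derivatives on $[0,T]\times\R$ for every $T$.
\end{itemize}
A direct computation in \eqref{eq:A} shows that the solution with datum $\eps n^0$, for $\eps>0$, is
\begin{equation}\label{eq:scaling}
\eps\, e^{t-\tau(t)}\,n(\tau(t),x),\qquad\text{where }e^{\gamma\tau(t)}=1+\eps^\gamma(e^{\gamma t}-1).
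\end{equation}
The homogeneity argument of B\'enilan and Crandall \cite{BC} then gives the following estimates.

\begin{lem}\label{lem:BC}
Let $\omega(t)=1-e^{-\gamma t}$. For every $x$, the function $t\mapsto\omega(t)^{1/\gamma}n(t,x)$ is nondecreasing. For every $t>0$, we have $p\le1/\omega$ and $\cA n^m\le n/\omega$ in $\mathcal D'(\R)$.
\end{lem}

\begin{proof}
Given $s>t>0$, choose $\eps>1$ such that $\tau(t)=s$. Comparing $n$ with \eqref{eq:scaling} gives $n(t)\le(\omega(s)/\omega(t))^{1/\gamma}n(s)$. Consequently $\cA n^m=n-\p_tn\le n/\omega$. The bound on $p$ follows by comparison with the spatially constant solutions, which are obtained from \eqref{eq:scaling} with $n\equiv1$.
\end{proof}

\section{Global stability of the profiles}\label{sec:global}

\subsection{Overall strategy}

In this section, time derivatives are taken at fixed $x$ unless otherwise stated, and $N$, $P$ are evaluated at $\xi=x-ct$. Let $K(x)=e^{-|x|/\kappa}/(2\kappa)$ be the fundamental solution of $\cA$. We set
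\[
z=n-N,\qquad w=n^m-N^m,\qquad q=K*n,\qquad Q=K*N,\qquad F=q-Q,
\]
and we use a superscript $0$ for initial values. The potential $q$ is continuous up to $t=0$. For $t>0$ it is $\mathcal C^1$ in $t$ and $\mathcal C^2$ in $x$. By \eqref{eq:A},
\begin{equation}\label{eq:q}
\p_tq=q-n^m,\qquad \p_tF=F-w .
\end{equation}
The proofs rest on three properties of potentials.

\begin{lem}[Contraction]\label{lem:contraction}
For all $t\ge0$ and $x\in\R$, we have $K*|z(t)|(x)\le e^tK*|z^0|(x)$.
\end{lem}

\begin{proof}
Let $\overline n\geq\underline n$ be the solutions with data $\max(n^0,N)$ and $\min(n^0,N)$. Then $|z|\le\overline n-\underline n$, with equality at $t=0$. By \eqref{eq:q}, $e^{-t}K*(\overline n-\underline n)$ is nonincreasing in $t$.
\end{proof}

\begin{lem}[Maximum principle]\label{lem:max}
Let $V$ be bounded and continuous on $[0,T]\times\R$. Assume that, for $t>0$, it is a classical solution of $\p_tV=V-a\cA V$, where $a(t,x)\ge0$ is arbitrary. Let $\rho\in\mathcal C^2(\R)$ satisfy $\rho\ge0$ and $\cA\rho\ge0$. If $V(0,\cdot)\le\rho$, then $V(t,\cdot)\le e^t\rho$.
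\end{lem}

\begin{proof}
For $\delta>0$, the function $U=e^{-t}V-\rho-\delta\cosh(x/\kappa)-\delta t$ is negative for $t=0$ and for large $|x|$. It satisfies $\p_tU\le-a\cA U-\delta$. At a positive maximum we would have $\p_tU\ge0$ and $\cA U>0$, which is impossible. Now let $\delta\to0$.
\end{proof}

Lemma \ref{lem:max} applies to $\pm F$ with $a=w/z$ (and $a=0$ where $z=0$), because $z=\cA F$. In the same way, it applies to the difference of the potentials of any two solutions.

The last property allows us to recover the initial potential from later times. It is in the spirit of the Aronson-Caffarelli estimate \cite{AC}, and it is proved in Subsection \ref{ssec:trace}.

\begin{lem}[Two-sided bound]\label{lem:trace}
Let $\theta=\gamma/(\gamma+2)$ and $n^0\not\equiv0$. There is a constant $C$, depending only on $\gamma$, such that
\[
0\le q(t,x)^{-\theta}-\big(e^tq^0(x)\big)^{-\theta}\le C\qquad\forall t\ge0,\ \forall x\in\R .
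\]
\end{lem}

\subsection{Decay estimates: proof of Theorem \ref{thm:global}}

\step{Decay of $M$.}
For any bounded function $f$,
\begin{equation}\label{eq:Kf}
2\kappa e^{x/\kappa}K*f(x)=\int_\R\min\big(1,e^{2(x-y)/\kappa}\big)f(y)e^{y/\kappa}dy .
\end{equation}
Letting $x\to+\infty$ in Lemma \ref{lem:contraction}, we get $\int|z(t)|e^{x/\kappa}dx\le e^tM(0)$. This is the first inequality in \eqref{eq:main}.

Next, \eqref{eq:q} gives $e^{-t}F(t,x)+\int_0^te^{-s}w(s,x)ds=F^0(x)$. Since $|w|\le C|z|$, the function $x\mapsto e^{x/\kappa}\int_0^t|w|\,ds$ is integrable, so it tends to $0$ along a sequence $x\to+\infty$. Using \eqref{eq:Kf} again, we obtain
\begin{equation}\label{eq:conservation}
\int_\R z(t)\,e^{\xi/\kappa}d\xi=e^{-\mu t}\int_\R z^0e^{\xi/\kappa}d\xi .
\end{equation}
The equality case follows, by the comparison principle.

\step{Decay of $S$.}
We may assume $S(0)<\infty$. Let $Y=q+c\p_xq-n^m$, which equals $(\p_t+c\p_x)q$ for $t>0$. This quantity vanishes for the traveling wave, so that
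\begin{equation}\label{eq:Y}
Y=F+c\p_xF-w .
\end{equation}
Since $|K'|=K/\kappa$ and $1/2\le\kappa^2\le1$, \eqref{eq:Kf} gives
\begin{equation}\label{eq:FFx}
e^{\xi/\kappa}|F+c\p_xF|\le\frac{\kappa+c}{2\kappa^2}M(t)\le(c+1)M(t).
\end{equation}
In particular, $|Y^0|\le\alpha e^{-x/\kappa}$ with $\alpha=S(0)+(c+1)M(0)$.

Let $\varrho_k$ be a sequence of mollifiers. Let $n_k$ be the smooth solution with datum $(k^{-1}+\varrho_k*(n^0)^m)^{1/m}$, and define $q_k$, $Y_k$ accordingly. Applying $\p_t+c\p_x$ to the equation $\p_tq_k=q_k-(\cA q_k)^m$, we find
\[
\p_tY_k=Y_k-m\,n_k^\gamma\,\cA Y_k .
\]
The functions $Y_k^0$ are uniformly bounded. Moreover $Y^0_k-\varrho_k*Y^0\to0$ locally uniformly, because $q_k^0\to q^0$ in $\mathcal C^1_{\rm loc}$. Hence, given $\delta>0$, we have $|Y_k^0|\le\alpha e^{-x/\kappa}+\delta\cosh(x/\kappa)$ for $k$ large. We apply Lemma \ref{lem:max} to $\pm Y_k$, then let $k\to\infty$ and $\delta\to0$. This yields
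\[
|Y|\le\alpha e^{t-x/\kappa}=\alpha e^{-\mu t}e^{-\xi/\kappa}.
\]
Together with \eqref{eq:Y} and \eqref{eq:FFx}, this proves the second inequality in \eqref{eq:main}.

\step{Proof of \eqref{eq:S-unif}.}
From now on $c>1$ is fixed and $\gamma$ is large, so that $\mu\le2c$. At time $t=1$, Lemma \ref{lem:BC} gives $n^m\le4$ and $\cA n^m\le2n$. Let $\xi_1=4c\ln2$ and $\Sigma=4e^{(\xi_1-\xi)/\kappa}$. For $\xi\le\xi_1$ we have $\Sigma\ge4$. For $\xi\ge\xi_1$, Lemma \ref{lem:large}(a) gives $(2N)^m\le e^{-m\xi/(4c)}\le\Sigma$.

Consider $U=n^m-\Sigma-4K*|z|$ at time $1$. On the open set $\{U>0\}$ we have $\xi>\xi_1$ and $n>2N$, and thus $\cA U\le2n-4|z|\le0$. So $U$ is convex and bounded on each component of this set, and it vanishes at the finite endpoints. The set is therefore empty. Since also $N^m\le\Sigma$, we obtain $|w|\le\Sigma+4K*|z|$, whence $S(1)\le C(1+M(0))$. It remains to apply \eqref{eq:main} starting from time $1$.

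\step{Proof of \eqref{eq:p-unif}.}
Let $R=h+1$. We have $N|p-P|\le|w|$. By Lemma \ref{lem:profile}, $e^{\xi/\kappa}N\geq 1/C_h$ for $\xi\ge-R$. Thus \eqref{eq:p-unif} holds on $\{\xi\geq-R\}$.

For $\xi\le-R$ and $t\ge1$, we have $1/2\le P(\xi+h)\le p\le2$. In the variables $(t,\xi)$, the difference $\tilde p=p-P$ solves
\[
\p_t\tilde p=\gamma p\,\p_\xi^2\tilde p+(c+\p_\xi p+P')\,\p_\xi\tilde p+\Big(\frac{|P'|(c-|P'|)}{P}-\gamma p\Big)\tilde p .
\]
This equation is uniformly parabolic, and its coefficients are bounded by interior regularity. The zeroth-order coefficient is at most $2c-\gamma/2\le-\mu$ when $\gamma\ge8c$. We know that $|\tilde p|\le2$ at $t=1$ and that $|\tilde p|\le C_h(1+M(0))e^{-\mu t}$ at $\xi=-R$. The classical maximum principle gives \eqref{eq:p-unif}.\qed

\subsection{Basin of attraction: proof of Theorem \ref{thm:basin}}

By Lemma \ref{lem:profile} and dominated convergence, $e^{\xi/c}Q(\xi)\to B:=B_0/(1-\kappa^2/c^2)$ as $\xi\to+\infty$. We introduce the condition
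\begin{equation}\label{eq:tail}
e^{x/c}q^0(x)\to B\qquad\text{as }x\to+\infty .
\end{equation}

\step{Equivalence of (iii) and \eqref{eq:tail}.}
Let $T(x)=\int_x^{+\infty}n^0$. Condition (iii) means that $e^{x/c}T(x)\to cB_0$. In that case $e^{x/c}T$ is bounded on $\R$ and $q^0=-K'*T$. By dominated convergence, $e^{x/c}q^0$ has the same limit as for $n^0=N$, namely $B$.

Conversely, assume \eqref{eq:tail}. As $s\to+\infty$, the functions $y\mapsto e^{s/c}q^0(s+y)$ converge locally uniformly to $Be^{-y/c}$. They are locally uniformly semiconcave, since $\kappa^2(q^0)''\le q^0$, so their derivatives converge as well. Therefore $T(x)=\int_x^{+\infty}q^0+\kappa^2(q^0)'(x)\sim cB_0e^{-x/c}$.

\step{(i) implies \eqref{eq:tail}.}
Since $n$ is bounded, (i) gives $q(t,ct+R)\to Q(R)$ for every $R$. We use Lemma \ref{lem:trace} with $t=(x-R)/c$ and multiply by $e^{-\theta R/c}$:
\[
\limsup_{x\to+\infty}\Big|\big(e^{x/c}q^0(x)\big)^{-\theta}-\big(e^{R/c}Q(R)\big)^{-\theta}\Big|\le Ce^{-\theta R/c}.
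\]
Letting $R\to+\infty$ gives \eqref{eq:tail}.

\step{\eqref{eq:tail} implies (ii).}
For each $\delta>0$ there is $C_\delta$ such that $|F^0|\le\delta e^{-x/c}+C_\delta e^{-x/\kappa}$ on $\R$. Since $c>\kappa$, Lemma \ref{lem:max} applies and gives
\[
|F|\le\delta e^{-\xi/c}+C_\delta e^{-\mu t}e^{-\xi/\kappa}.
\]
Hence $F\to0$ uniformly on every half-line $\{\xi\ge-R\}$. For fixed $s\in(0,1]$, we infer that
\[
\int_t^{t+s}e^{t-t'}w(t',x)\,dt'=F(t,x)-e^{-s}F(t+s,x)
\]
tends to $0$ uniformly on such half-lines. Lemma \ref{lem:BC} and the Lipschitz continuity of $N^m$ give $w(t,x)\le w(t',x)+Cs+o(1)$ for $t\le t'\le t+s$, where $o(1)$ is uniform in $x$ as $t\to+\infty$. Thus $\limsup_{t\to+\infty}\sup_{\xi\ge-R}w\le Cs$. Integrating over $[t-s,t]$ instead gives the same bound for $-w$. As $s$ is arbitrary and $|z|\le|w|^{1/m}$, we get (ii). Clearly (ii) implies (i).

\step{Uniform convergence on $\R$.}
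Since $n^0$ is bounded, \eqref{eq:left} is equivalent to $\liminf_{x\to-\infty}q^0>0$. This condition is necessary for uniform convergence, because $q(t,\cdot)\le e^tq^0$.

Assume now that it holds, together with \eqref{eq:tail}. Then $q^0\ge\eps Q$ on $\R$ for some $\eps\in(0,1)$. Using Lemma \ref{lem:max} with $\rho=0$, we compare $q$ with the potential of the solution \eqref{eq:scaling} issued from $\eps N$. Since $\tau(t)\ge t+\ln\eps$ and $\eps e^{t-\tau(t)}\to1$, we obtain
\[
(1-o(1))\,Q(\xi-c\ln\eps)\le q\le\omega(t)^{-1/\gamma},
\]
where the upper bound comes from Lemma \ref{lem:BC}. As $Q(-\infty)=1$, it follows that $F\to0$ uniformly on $\R$. The argument of the previous step then applies on the whole line.\qed

\section{Stability in the weighted energy space}\label{sec:energy}

From now on we work in the variables $(t,\xi)$ and assume (H1). By comparison, $N(\xi+h)\le n\le N(\xi-h)$ for all $t$. Thus $n$ is smooth for $t>0$, and $r=z/N$ satisfies
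\begin{equation}\label{eq:r}
e^{-Lh}\le1+r\le e^{Lh}.
\end{equation}
The perturbation solves
\begin{equation}\label{eq:z}
\p_tz=c\p_\xi z+z-\cA w=-\mu z+\Big(\p_\xi+\frac1\kappa\Big)\cF,\qquad \cF=\kappa^2\p_\xi w-\kappa w+cz .
\end{equation}

\subsection{Structure of the linearized system}

Let $f$ be Lipschitz with compact support. We write $E[f]$ and $D[f]$ for the energy and the dissipation of $f$, and we set
\[
\psi=fW,\qquad \Psi=\psi'-\frac\psi\kappa,\qquad D_*[f]=\gamma\int_\R\frac{\Psi^2}\Omega .
\]

\begin{lem}[Exact spectral gap]\label{lem:gap}
The function $\Lambda=|N'|W$ is increasing, and
\[
D[f]=\int_\R\Big(\gamma\frac{(\psi')^2}\Omega+(mP-1)\frac{\psi^2}W\Big)=D_*[f]+\mu E[f].
\]
\end{lem}

\begin{proof}
Suppose that $g>0$ solves $(\gamma g'/\Omega)'=(mP-1-\lambda)g/W$ for some $\lambda\in\R$. An integration by parts shows that the middle expression equals
\[
\gamma\int_\R \frac{g^2}\Omega\Big(\Big(\frac\psi g\Big)'\Big)^2+\lambda E[f].
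\]
By \eqref{eq:N}, $\gamma\Lambda'=\Omega N(1-P)>0$, so we can take $(g,\lambda)=(\Lambda,0)$. This gives the first identity. Since $(1/\Omega)'=-c/(\gamma W)$, we can also take $(g,\lambda)=(e^{\xi/\kappa},\mu)$, which gives the second one.
\end{proof}

The first identity is the coercivity property found in \cite{LP,DLP}. The second one replaces the weighted Poincar\'e inequality of \cite{DLP}.

\begin{lem}[Hardy inequality]\label{lem:hardy}
Let $c>1$. There is $C$ depending only on $c$ such that
\[
H:=\int_\R f^2\,\Omega\le C\gamma^2L\,D[f].
\]
\end{lem}

\begin{proof}
We have $H=\int\psi^2/(PW)$ and $-(1/W)'=(c/\gamma+P')/(PW)$. We multiply the latter identity by $\psi^2$, integrate by parts, and use $|P'|\le\gamma LP$:
\[
\frac c\gamma H\le2\int_\R\frac{\psi\Psi}W+\Big(\frac2\kappa+\gamma L\Big)E[f]
\le2\Big(\frac{HD_*[f]}\gamma\Big)^{1/2}+\Big(\frac2\kappa+\gamma L\Big)E[f].
\]
The result follows from Young's inequality and Lemma \ref{lem:gap}, since $L\ge1/c$ and $\mu\ge c-1$.
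\end{proof}

\subsection{Control of the nonlinear terms and long-time behavior}

The next lemma, proved in Subsection \ref{ssec:apriori}, takes the place of a smallness assumption.

\begin{lem}\label{lem:apriori}
Assume (H1) and (H2), and let $b(t)=\|r(t)/P\|^2_{L^\infty(\R)}$. Then $\int_0^\infty b\le C$, where $C$ depends only on $\gamma$, $c$, $h$ and an upper bound for $E(0)$. If $z^0$ has compact support, then $E$ is bounded on bounded time intervals.
\end{lem}

It suffices to prove the upper bounds of Theorems \ref{thm:energy} and \ref{thm:threshold}(1) when $z^0$ has compact support. Indeed, the data $N+z^0\mathbf 1_{[-k,k]}$ satisfy (H1) and have energy at most $E(0)$. One then passes to the limit $k\to\infty$ by Fatou's lemma and weak lower semicontinuity. We therefore assume that $z^0$ has compact support in the next three steps.

\step{Energy inequality.}
Let $\psi=zW$ and $\Psi=\p_\xi\psi-\psi/\kappa$. We have
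\[
\kappa^2\p_\xi w=\gamma p\,\p_\xi z+\gamma(p-P)N',\qquad
\p_\xi z=\frac\Psi W+\Big(\frac1\kappa-\frac{P'}P-\frac c{\gamma P}\Big)z .
\]
Inserting $z=Nr$ and $p=P(1+r)^\gamma$, we find $\cF=\gamma p\Psi/W+\cR$, where
\[
\cR=N(\kappa P-P')\big[1-(1-\gamma r)(1+r)^\gamma\big]-cNr\big[(1+r)^\gamma-1\big].
\]
By \eqref{eq:first}, $0\le\kappa P-P'\le1$. Hence
\begin{equation}\label{eq:R}
|\cR|\le C_1|r||z| ,
\end{equation}
where $C_1$ depends on $\gamma$, $c$, $h$. If $|r|\le1/\gamma$, we can take $C_1=C(c)\gamma^2$.

Let $\chi$ be a smooth cut-off with $0\le\chi\le1$, $\chi=1$ on $[-j,j]$ and $|\chi'|\le1/j$. Set $\Psi_j=\chi\Psi+\chi'\psi$, $E_j=E[\chi z]$, $D_j=D[\chi z]$ and $D_{*j}=D_*[\chi z]$. Multiplying \eqref{eq:z} by $\chi^2\psi$ gives
\[
\frac12E_j'+\mu E_j=-\int_\R\Big(\frac{\gamma p}W(\Psi_j-\chi'\psi)+\chi\cR\Big)(\Psi_j+\chi'\psi).
\]
In the quadratic part, the products $\Psi_j\chi'\psi$ cancel. By \eqref{eq:r}, \eqref{eq:R} and the Cauchy-Schwarz inequality,
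\begin{equation}\label{eq:energy}
\frac12E_j'+\mu E_j+e^{-\gamma Lh}D_{*j}\le C_1\Big(\int_\R r^2(\chi z)^2\,\Omega\Big)^{1/2}\Big(\frac{D_{*j}}\gamma\Big)^{1/2}+\frac{C_2}jE,
\end{equation}
with $C_2$ independent of $j$. By Lemma \ref{lem:apriori}, the last term tends to $0$ as $j\to\infty$, uniformly on bounded time intervals.

\step{Large perturbations.}
Since $r^2\Omega=r^2W/P\le b(t)W$, Young's inequality gives
\[
E_j'+2\mu E_j+e^{-\gamma Lh}D_{*j}\le Cb(t)E_j+\frac{2C_2}jE .
\]
We apply Gronwall's lemma and let $j\to\infty$. As $b$ is integrable, $E(t)\le Ce^{-2\mu t}E(0)$. Integrating the same inequality in time and using $D_j=D_{*j}+\mu E_j$, we get $\int_0^\infty D\le CE(0)$. These are the upper bounds of Theorem \ref{thm:energy}.

\step{Small perturbations.}
Let $c>1$ and $h\le\eta^\gamma$ with $\eta<\eta_*$. By Lemma \ref{lem:large}(d), $L^{3/2}h$ is exponentially small in $\gamma$. In particular $\gamma Lh\to0$ and $|r|\le2Lh\le1/\gamma$. By Lemma \ref{lem:hardy}, the first term on the right-hand side of \eqref{eq:energy} is at most $C\gamma^{5/2}L^{3/2}h\,D_j$. Hence, for $\gamma$ large,
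\[
E_j'+(2-\eps)D_j\le\frac{2C_2}jE .
\]
Since $D_j\ge\mu E_j$, Theorem \ref{thm:threshold}(1) follows by letting $j\to\infty$.

\step{Optimality of the rate.}
By Lemma \ref{lem:profile}, $W$ has a doubly exponential growth at $+\infty$. Hence (H2) and the boundedness of $z^0$ imply $M(0)<\infty$. At $-\infty$, $W$ is comparable to $e^{c\xi/\gamma}$, so $I=\int e^{2\xi/\kappa}/W$ is finite when $c<2\gamma/\kappa=2\sqrt{\gamma m}$. By \eqref{eq:conservation},
\[
I\,E(t)\ge e^{-2\mu t}\Big(\int_\R z^0e^{\xi/\kappa}d\xi\Big)^2 .
\]
This completes the proof of Theorem \ref{thm:energy}.\qed

\subsection{Growth of the energy above the threshold}

In this subsection, $c>1$ is fixed, $\gamma$ is large, and all constants are independent of $\gamma$ and $h$.

\begin{proof}[Proof of Theorem \ref{thm:threshold}(2)]
Condition (H1) becomes weaker as $h$ increases, so we may assume $\eta_*<\eta<1-1/c$. Then $h=\eta^\gamma$ satisfies $\gamma Lh\to0$. Fix $\sigma\in(1-1/c,1)$ such that $\sigma^{3/2}<\eta$, and let $d=\sigma^\gamma$. By Lemma \ref{lem:large}(b) with $\sigma_0=\sigma$, we have $\Omega\ge1/C$ on $[-3,+\infty)$ and $\Omega(\xi_\sigma)\le C$.

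\step{Choice of the datum.}
Fix $\chi\in\mathcal C_c^\infty(-2,2)$, equal to $1$ on $[-1,1]$, and a nonzero $\zeta\in\mathcal C^\infty_c(-1,0)$, both with values in $[0,1]$. We set
\[
z^0=\frac\psi W,\qquad \psi(\xi)=\eps\chi(\xi)+\eps\sqrt d\;\zeta\Big(\frac{\xi-\xi_\sigma}d\Big).
\]
We have $\Lambda(-3)=(N|P'|\Omega)(-3)/\gamma\ge c_1/\gamma$ for some $c_1>0$, and $\Lambda$ is increasing. Also $W(y)\le e^{\gamma Lh}W(\xi)\le2W(\xi)$ for $y\in[\xi-h,\xi]$. Therefore, for $\xi\ge-2$,
\[
N(\xi-h)-N(\xi)=\int_{\xi-h}^\xi\frac\Lambda W\ge\frac{c_1h}{2\gamma W(\xi)} .
\]
Thus (H1) holds with the choice $\eps=c_1h/(4\gamma)$, and (H2) is clear.

\step{Initial variation of the energy.}
By convexity, $E(t)-E(0)\ge2\int(z(t)-z^0)\psi$. It is thus enough to show that the derivative $\Delta$ of $t\mapsto\int z(t)\psi$ at $t=0$ is positive. Write $w^0=mPz^0+G$. The weak form of \eqref{eq:z} and Lemma \ref{lem:gap} give
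\[
\Delta=-D[z^0]+\int_\R G\,(\kappa^2\psi''-\psi).
\]
We have $\int\Psi^2\le C\eps^2$, where $\Psi=\psi'-\psi/\kappa$. Since $1/W=-(\gamma/c)(1/\Omega)'$, we also have $E[z^0]\le C\gamma\eps^2$. So $D[z^0]\le C\gamma\eps^2$.

As $\gamma\|r^0\|_\infty\to0$, we have, uniformly in $\xi$,
\[
G=N^m\big[(1+r^0)^m-1-mr^0\big]=\frac{m\gamma}2\,\frac{\psi^2}{NP\Omega^2}\,(1+o(1)).
\]
In particular $0\le G\le C\gamma^2r^0\psi/\Omega\le C\gamma\psi$. Hence the terms $\int G\psi$ and $\eps\int G\chi''$ are $O(\gamma\eps^2)$.

It remains to compute the contribution of $\zeta''$. On $[\xi_\sigma-d,\xi_\sigma]$ we have $N\to\sigma$, $\psi/\eps\to1$ and $\Omega/\Omega(\xi_\sigma)\to1$, the last because $P\ge d$. By Lemma \ref{lem:large}(c), this contribution is
\[
\frac{\kappa^2\eps}{\sqrt d}\int_{-1}^0G(\xi_\sigma+d\,y)\,\zeta''(y)\,dy
=\frac{\gamma^2\eps^3}{2\sigma\,\Omega(\xi_\sigma)^2\,d^{3/2}}\Big(\int_{-1}^0\frac{2v^2\zeta(y)}{(1-vy)^3}\,dy+o(1)\Big).
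\]
Altogether, $\Delta\ge\gamma\eps^2\big(C^{-1}\gamma\eps d^{-3/2}-C\big)$. Since $\gamma\eps d^{-3/2}=(c_1/4)(\eta\sigma^{-3/2})^\gamma\to+\infty$, we get $\Delta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(3)]
We use Lemma \ref{lem:large}(b) with $\sigma_0=1-1/(2c)$, so that $c_0$ depends only on $c$. On $[-3,-1]$ we have $|N'|\ge c_0/(2\gamma)$. Hence $z^0=\eps\mathbf 1_{[-2,-1]}$ with $\eps=c_0h/(2\gamma)$ satisfies (H1), and $0<E(0)\le\eps^2$. The solution satisfies $0\le z\le1$, and $w\ge mPz$ by convexity.

Integrating the inequality of Lemma \ref{lem:contraction} gives $\|z(t)\|_{L^1}\le e^t\eps$, so $0\le\int zF\le C\eps^2$ for $t\le1$. By \eqref{eq:q} and the symmetry of $K$,
\[
\frac d{dt}\int_\R zF=2\int_\R zF-2\int_\R zw .
\]
Thus there exists $t\in[0,1]$ such that $\int mPz^2\le\int zw\le C\eps^2$. At this time, $M(t)=e^{-\mu t}M(0)\ge c_2\eps$, where $c_2>0$ depends only on $c$.

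By the Cauchy-Schwarz inequality and Lemma \ref{lem:large}(a) and (b), for $\sigma\in[\sigma_0,1)$,
\[
\int_{-\infty}^{\xi_\sigma}z\,e^{\xi/\kappa}\le C\eps\Big(\frac1\gamma+\ln\frac1\sigma\Big)^{1/2},
\]
with $C$ independent of $\sigma$. We fix $\sigma$ close enough to $1$ for this to be at most $c_2\eps/4$ when $\gamma$ is large. Let $\xi_2=\xi_\sigma+c_3\eps$. Since $z\le1$, the interval $[\xi_\sigma,\xi_2]$ also contributes at most $c_2\eps/4$ to $M(t)$ if $c_3>0$ is small. Hence
\[
\frac{c_2^2\eps^2}4\le\Big(\int_{\xi_2}^{+\infty}z\,e^{\xi/\kappa}\Big)^2\le E(t)\int_{\xi_2}^{+\infty}\frac{e^{2\xi/\kappa}}W .
\]
For $\xi\ge\xi_\sigma$ we have $\Omega(\xi)\ge e^{k(\xi-\xi_\sigma)}$ with $k=c/(\gamma\sigma^\gamma)$. Using $1/W=-(\gamma/c)(1/\Omega)'$ and integrating by parts, we bound the last integral by $C\gamma e^{-kc_3\eps}$. Therefore
\[
\frac{E(t)}{E(0)}\ge\frac1{C\gamma}\exp\Big(\frac{h}{C\gamma^2\sigma^{\gamma}}\Big),
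\]
which exceeds $\exp(\sigma^{-\gamma/3})$ for $h\ge\sigma^{\gamma/2}$ and $\gamma$ large.
\end{proof}

\section{Proofs of some technical results}\label{sec:technical}

\subsection{Two-sided bound on the potential: Lemma \ref{lem:trace}}\label{ssec:trace}

By Lemma \ref{lem:BC}, $n(t)\not\equiv0$ for all $t$, so $q>0$. Fix $t>0$, and let $g=\omega^{1/\gamma}n$ and $f=g^m$. The same lemma gives $g\le1$ and $\cA f\le g$, whence $\kappa^2f''\ge-g$.

Fix $x$ with $f(x)>0$, and let $I=\int_{x-1}^{x+1}g$. Then $I\le2$ and $I\le C\,K*g(x)$. Since $f$ is semiconvex, we may assume, after a reflection about $x$, that its right derivative at $x$ is nonnegative. Then $f(x+y)\ge f(x)-Iy/\kappa^2$ for $y\in[0,1]$. It follows that $f\ge f(x)/2$ on an interval of length $l=\min(1,\kappa^2f(x)/(2I))$, so that
\[
I\ge l\,\big(f(x)/2\big)^{1/m}.
\]
In both cases $l<1$ and $l=1$, we obtain $f(x)\le CI^{2m/(m+1)}=CI^{1+\theta}$. In terms of $n$, this reads $n^m\le C\omega^{\theta/\gamma-1}q^{1+\theta}$. By \eqref{eq:q},
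\[
0\le\p_t\big[(e^{-t}q)^{-\theta}\big]=\theta e^{\theta t}\frac{n^m}{q^{1+\theta}}\le Ce^{\theta t}\omega(t)^{\theta/\gamma-1}.
\]
The singularity at $t=0$ is integrable. Integrating over $[0,t]$ and dividing by $e^{\theta t}$ gives the lemma.\qed

\subsection{A priori bounds on large perturbations: Lemma \ref{lem:apriori}}\label{ssec:apriori}

Constants may now depend on $\gamma$, $c$, $h$ and an upper bound for $E(0)$. By (H1), there is $\nu>0$ such that $|z|\le Ce^{-\nu|\xi|}$ for all $t$. Let $a=w/z$, with $a=mP$ where $z=0$. By \eqref{eq:r},
\[
P\le a\le CP,\qquad\Big|\frac a{mP}-1\Big|\le C|r| .
\]

\step{Weighted $L^1$ estimates.}
Since $z$ and $w$ have the same sign, we can apply Kato's inequality to \eqref{eq:z}. For every $\varphi\ge0$ that is bounded together with its first two derivatives, we get, in integrated form between any two times,
\begin{equation}\label{eq:kato}
\frac d{dt}\int_\R|z|\varphi\le\int_\R|z|\big(\varphi+\kappa^2a\varphi''-c\varphi'\big).
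\end{equation}
Now let $\varphi>0$ be smooth and increase to $+\infty$, with $\varphi'$ and $\varphi''$ bounded on $\R_-$. Assume that $\kappa^2a\varphi''-c\varphi'\le\beta(t)\varphi$ for some locally integrable $\beta\ge0$. We claim that
\begin{equation}\label{eq:moment}
\int_\R|z(t)|\varphi\le\exp\Big(t+\int_0^t\beta\Big)\int_\R|z^0|\varphi .
\end{equation}
Take a smooth, concave and nondecreasing function $\Theta$, with $\Theta(s)=s$ for $s\le1$ and $\Theta$ constant for $s\ge3$. Since $\Theta''\le0$ and $s\Theta'(s)\le\Theta(s)$, the function $\varphi_k=k\Theta(\varphi/k)$ satisfies the same differential inequality as $\varphi$, and it is admissible in \eqref{eq:kato}. Gronwall's lemma and monotone convergence give \eqref{eq:moment}.

\step{Exponential moments.}
Let $\lambda=4(m+\gamma)/c$ and $M_\lambda(t)=\int|z|e^{\lambda\xi}$. The growth of $W$ at $+\infty$ and (H2) give $M(0)+M_\lambda(0)\le C$. By \eqref{eq:moment}, $M_\lambda$ is locally bounded in time. A cut-off argument then allows us to take $\varphi=e^{\lambda\xi}$ in \eqref{eq:kato}. Since $a\le CP$, we have $1+\kappa^2\lambda^2a-c\lambda\le-1$ for $\xi$ large. Hence $M_\lambda'\le-M_\lambda+C$, and $M_\lambda$ is bounded on $\R_+$. Combining this with \eqref{eq:main}, we obtain
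\[
\int_\xi^{\xi+1}|z|\le C\min\big(e^{-\mu t-\xi/\kappa},\ e^{-\lambda\xi},\ e^{\nu\xi}\big).
\]
Taking geometric means, we find $\alpha>0$ such that
\begin{equation}\label{eq:local}
\int_\xi^{\xi+1}|z|\le Ce^{-\alpha t}e^{-\lambda\xi_+/2}\qquad\forall\xi\in\R .
\end{equation}

\step{Bound on $b$.}
We have $0\le n^m\le1$, and $\kappa^2\p_\xi^2n^m\ge-1/\omega$ by Lemma \ref{lem:BC}. Therefore $|\p_\xi n^m|\le C\omega^{-1/2}$, and the same bound holds for $\p_\xi w$. Since $|w|\le1$ and $|w|\le m|z|$, it follows that
\[
w(t,\xi)^2\le C\omega^{-1/2}\int_\xi^{\xi+1}|z| .
\]
Moreover, $|r|/P\le|w|/N^{m+\gamma}$, and $N^{-2(m+\gamma)}\le Ce^{\lambda\xi_+/2}$ by Lemma \ref{lem:profile}. By \eqref{eq:local}, $b(t)\le C\omega(t)^{-1/2}e^{-\alpha t}$, which is integrable on $\R_+$.

\step{Finiteness of the energy.}
Let $\varphi(\xi)=\int_{-\infty}^\xi\Omega$. Since $W'=(P'+c/\gamma)\Omega\le(c/\gamma)\Omega$ and $W(-\infty)=0$, we have $W\le(c/\gamma)\varphi$. Hence
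\[
\kappa^2a\varphi''-c\varphi'=c\,\Omega\Big(\frac a{mP}-1\Big)\le C\sqrt{b}\;W\le C\sqrt{b}\;\varphi .
\]
If $z^0$ has compact support, \eqref{eq:moment} shows that $\int|z|\varphi$ is bounded on bounded time intervals. So is $E$, because $z^2W\le(c/\gamma)|z|\varphi$.\qed

\end{document}
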